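\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Boundary dispersion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reflection factor of the lightest particle is analysed in massive boundary quantum field theory in 1+1 dimensions, without integrability, perturbation theory or the adiabatic hypothesis. Starting from positivity, locality, temperedness and the spectrum in the open and crossed channels, one particle asymptotic states are constructed and the boundary reduction formula is proved. The reflection factor is shown to be analytic in the whole physical strip, apart from the poles of boundary bound states and of bulk particle exchange, and to satisfy a dispersion relation. Its values on the upper edge of the strip are the two particle amplitudes of the boundary state, which proves the crossing relation of Ghoshal and Zamolodchikov.
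\end{abstract}

\subsection*{Introduction}

A quantum field theory with a boundary can be described in two channels. In the open channel time runs along the boundary, and the basic quantity is the reflection factor $R$. In the crossed channel the boundary is an initial state $|B\rangle$ of the bulk theory, and the basic quantity is the amplitude $K$ for the emission of a pair. Ghoshal and Zamolodchikov \cite{GZ} connected them by
\begin{equation}\label{GZ}
K(\theta)=R\Big(\frac{i\pi}{2}-\theta\Big)\ .
\end{equation}
This presupposes that $R$ can be continued through the physical strip $0<\im\theta<\pi/2$. In integrable theories the continuation is read off from the exact solutions, and its poles are explained by bound states and Coleman-Thun diagrams \cite{DTW,MD}.

For non-integrable theories Bajnok, B\"ohm and Tak\'acs \cite{BBT} derived a reduction formula from the adiabatic hypothesis. It expresses $R$ at real momenta through the two point function. They later obtained the Landau equations and Cutkosky rules of the perturbative series \cite{BBT2}. The work closest to ours is that of Bajnok, Palla and Tak\'acs \cite{BPT}, where (\ref{GZ}) is obtained by comparing the reduction formulae of the two channels. The existence of the on-shell continuation is not proved there, and it is an input of the numerical $R$-matrix bootstrap \cite{KM}. For massless particles it is attributed to causality \cite{AH}. For massive ones the causality argument fails: inside the strip $\im k>|\im\omega|$, so the plane waves grow faster than retardation can damp them. We know of no non-perturbative proof in this case.

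Here we give such a proof for the lightest particle. The strategy is Bogoliubov's \cite{BMP,BOT,Hepp}: a dispersion relation is established for a negative external mass squared and then continued to the mass shell. In the bulk this continuation relies on the spectrum condition for energy and momentum, which is not available in the open channel. The main new step replaces it by positivity in the open channel combined with a decay estimate imported from the crossed one. The use of positivity to propagate analyticity is in the spirit of Martin \cite{Martin}, and the use of wave packets to detect it is in that of Bros and Iagolnitzer \cite{Iag}.

We first list the assumptions, then construct the asymptotic states and state the result. Next we analyse the amputated two point function and derive its dispersion relation. Putting it on shell gives the reduction formula and crossing. The open channel estimates are proved in Appendix A, and the remaining analyticity statements in Appendix B.

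\subsection*{The two channels}

The mass of the lightest particle is set to $1$. The theory lives on $x>-a$, with a fixed $a>0$, and the field is used only at $x\geq0$. Amplitudes refer to the point $x=0$. To refer them to the boundary, multiply $R(k)$ by $e^{-2iak}$ and $K(p)$ by $e^{2a\sqrt{1+p^2}}$, which preserves (\ref{GZ}). The positive constants $C,c,N$ may change from line to line, and $\langle k\rangle=\sqrt{1+|k|^2}$.

Let $G(x,x';s)$, at $s=-p^2$, be the Fourier transform in the Euclidean time $\tau$ of the connected two point function of a real scalar field $\Phi$. We assume time reversal invariance, so $G$ is symmetric in $x,x'$. The other assumptions are the following.

\medskip\noindent\textbf{(A) The bulk.} The bulk is a Wightman theory with Hamiltonian $H$ and a unique vacuum, in which $\langle\Phi\rangle=0$. Its non-zero masses lie in the union of $[2,\infty)$ and a finite set $1=m_1<m_2<\dots<2$. We put $\mu=m_2$, or $\mu=2$ if there is no $m_2$. The K\"all\'en-Lehmann measure $d\sigma(M^2)$ of $\Phi$ is finite, as for a canonical field, and has an atom $Z>0$ at $M=1$. The bulk propagator is
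\begin{equation}\label{G0}
G_0(x,x';s)=\int d\sigma(M^2)\frac{e^{-E_M|x-x'|}}{2E_M}\ ,\qquad E_M=\sqrt{M^2-s}\ ,\quad E\equiv E_1\ .
\end{equation}
We write $D=G-G_0$.

\medskip\noindent\textbf{(B) The open channel.} There is a Hilbert space with a Hamiltonian $H_B$ and a unique ground state $|0\rangle_B$ of zero energy. The rest of the spectrum lies in the union of $[1,\infty)$ and a finite set of levels $0<e_j<1$. With $v(x)=\sqrt{2H_B}\,(\Phi(x)-\langle\Phi(x)\rangle_B)|0\rangle_B$ we have
\begin{equation}\label{open}
G(x,x';s)=\big\langle v(x),(H_B^2-s)^{-1}v(x')\big\rangle\ ,
\end{equation}
and $(H_B^2+1)^{-1/2}v(x)$ is bounded and continuous for $x\geq0$.

\medskip\noindent\textbf{(C) The crossed channel.} For $x,y\geq0$ we have $D(x+y,x;-p^2)=F(y,x;p)$. Here $F$ is the Fourier transform in $\tau$ of
\[
\langle0|\Phi(\tau)\,e^{-yH}\,\Phi(0)\,e^{-(x+a)H}|B\rangle\ ,
\]
with the bulk term and the product of the one point functions subtracted. We assume that $F$ is continuous and polynomially bounded for $\re x,\re y\geq0$ and real $p$. Of the bulk fields we use two properties.
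\begin{itemize}
\item \emph{Spectrum.} There is a tempered distribution $\rho$, even in $p$, such that
\begin{equation}\label{rho}
F=\int dE'dM\,e^{-yE'-xM}\rho(E',M,p)\ ,\qquad \rho=\delta(E'-E)\rho_1(M,p)+\rho_2\ ,
\end{equation}
where $\rho_2$ is supported in $E'\geq E_\mu$. For $M<2$, $\rho$ is a sum of terms proportional to $\delta(M-m_j)$.
\item \emph{Locality.} If $W(t_1,t_2;p)=F(i(t_1-t_2),it_2;p)$, then $W(t_1,t_2;p)-W(t_2,t_1;p)$ is the Fourier transform of a distribution supported in $|\tau|\leq|t_1-t_2|$.
\end{itemize}
By the support of $\rho$ and the Phragm\'en-Lindel\"of theorem, for $x,y\geq0$,
\begin{equation}\label{Fb}
|F(y,x;p)|\leq C(1+x+y+|p|)^Ne^{-Ey-x}\ .
\end{equation}

The two representations of $G$ are those used in \cite{GZ,BPT}, supplemented here by growth conditions. Nothing is assumed about analyticity in the energy on the mass shell, or about asymptotic completeness. The simplest example is the free field with $\partial_x\Phi=b\Phi$ at the boundary, $b>-1$. There
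\[
F=\frac{E-b}{E+b}\,\frac{e^{-E(y+2x+2a)}}{2E}\ .
\]

\subsection*{Asymptotic states}

Let $\Pi(s)=\prod_j(s-e_j^2)$. The first lemma carries the decay (\ref{Fb}) over to complex energies.

\begin{lemma}\label{decay}
Let $s=\cosh^2\theta$, $k=\sinh\theta$ and $0<\beta=\im\theta<\pi/2$. Then
\[
|\Pi(s)D(x,x';s)|\leq C(1+x+x'+|k|)^N\beta^{-2}\exp\Big(-|x-x'|\,\im k-\frac{\beta}{\pi}\min(x,x')\Big)\ .
\]
\end{lemma}

Diagonalise $H_B^2$ on the subspace $H_B\geq1$. Vectors become Hilbert space valued functions of $s=1+k^2$, square integrable with respect to some measure $d\nu(s)$. Denote the components of $v(x)$ by $v(s;x)$, and amputate the leg:
\[
J(s;q)=(q^2-k^2)\int_0^\infty dx\,e^{iqx}v(s;x)\ ,\qquad\im q>0\ .
\]
The squared mass of this leg is $\xi=s-q^2$.

\begin{lemma}\label{J}
There is a complex neighbourhood $\cN$ of $[-1,1]$, independent of $s$, with the following property. For $\nu$-almost every $s$, $J(s;q)$ continues analytically to all $q$ with $s-q^2\in\cN$. There $\|J(s;q)\|\leq C(s)$, where $\int d\nu\,s^{-N}C(s)^2<\infty$.
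\end{lemma}

Both lemmas are proved in Appendix A. We take $\cN$ convex, symmetric under conjugation and contained in $\re\xi<\mu^2$, and shrink it when necessary.

The asymptotic states can now be defined as in Haag-Ruelle theory \cite{HR}. Let $f$ be smooth with compact support in $q>0$, and let $\omega_q=\sqrt{1+q^2}$. Let $\chi$ be a smooth cutoff with $\chi(0)=1$ and support so small that only $s>1$ and $\xi\in\cN$ occur in
\begin{equation}\label{HR}
\Psi^\pm_t(f)=Z^{-1/2}\int\frac{dq}{2\pi}f(q)\,\chi(H_B-\omega_q)\,e^{it(H_B-\omega_q)}\int_0^\infty dx\,e^{\pm iqx}v(x)\ .
\end{equation}
This is the field, smeared with a wave packet, acting on the ground state. At fixed $s$ the last integral is $J(s;\pm q)/((\pm q+i0)^2-k^2)$, and its numerator is smooth by Lemma \ref{J}. Recall that $e^{-itz}/(z+i0)$ tends to $-2\pi i\delta(z)$ as $t\to\infty$ and to $0$ as $t\to-\infty$. The bound $C(s)$ allows dominated convergence, so we get the strong limits
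\begin{equation}\label{inout}
\Psi_{out}(f)=\lim_{t\to\infty}\Psi^+_t=\frac{f(k)J(s;k)}{2ik\sqrt Z}\ ,\qquad
\Psi_{in}(f)=\lim_{t\to-\infty}\Psi^-_t=-\frac{f(k)J(s;-k)}{2ik\sqrt Z}\ ,
\end{equation}
with $k>0$. They do not depend on $\chi$.

To find their norm, write (\ref{HR}) as $e^{itH_B}\int_0^\infty dx\,\phi_t(x,H_B)v(x)$. The function $\phi_t$ and its energy derivatives are bounded. By non-stationary phase they decrease faster than any power of $|x|+|t|$ outside an interval $c|t|\leq x\leq C|t|$. The squared norm is linear in the spectral density of $G=G_0+D$. In the contribution of $G_0$ the $x$ integrals can be extended to the whole line in the limit. Then $\chi$ selects the one particle shell, and the result is $\int|f|^2dq/2\pi$.

In the contribution of $D$, extend the smooth function of the energy to complex $\theta$ so that its $\bar\partial$ derivative is $O(\beta^j)$. Stokes' theorem and Lemma \ref{decay} bound its pairing with the spectral density by
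\[
C(1+x+x')^N\int_0^1d\beta\,\beta^{j-2}e^{-\beta\min(x,x')/\pi}\ .
\]
As $j$ is arbitrary, this contribution vanishes in the limit.

Thus both maps (\ref{inout}) are isometries, that is $\|J(s;\pm k)\|^2d\nu=Zk\,ds/\pi$ for $s>1$. The reflection factor is defined by
\[
\langle\Psi_{out}(g),\Psi_{in}(f)\rangle=\int\frac{dk}{2\pi}\,\overline{g(k)}R(k)f(k)\ .
\]
It obeys $|R|\leq1$ and
\begin{equation}\label{RJ}
\langle J(s;k),J(s;-k)\rangle\,d\nu=-\frac{Zk}{\pi}R(k)\,ds\ .
\end{equation}

In the crossed channel we take the overlap of $e^{-aH}|B\rangle$ with the bulk Haag-Ruelle two particle states. One field creates a particle of momentum $p$, which selects $\rho_1$ in (\ref{rho}). The other carries momentum $-p$ and energy $M-E$. In the normalisation of \cite{GZ} this gives
\begin{equation}\label{Kdef}
K_{out/in}(p)=\frac{2E}{Z}\lim_{t\to\pm\infty}\int dM\,\chi(M-2E)\,e^{-it(M-2E)}\rho_1(M,p)\ ,
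\end{equation}
as distributions in $p>0$. We can now state the result.

\medskip\noindent\textbf{Theorem.} {\itshape Assume (A), (B) and (C). Then the limits (\ref{inout}) and (\ref{Kdef}) exist, and there is a function $\cR(\theta)$ with the following properties.
\begin{enumerate}
\item The product
\[
\cR(\theta)\prod_j(\cosh^2\theta-e_j^2)\prod_j(4\sinh^2\theta+m_j^2)
\]
is analytic for $0<\im\theta<\pi/2$. It is bounded by $C(1+|s|)^Nd^{-N}$, where $d$ is the distance of $s=\cosh^2\theta$ from $(-\infty,0]\cup[1,\infty)$.
\item For $\theta>0$ and $k=\sinh\theta$ its boundary values, as distributions, are
\[
\cR(\theta)=R(k),\quad\cR(-\theta)=\overline{R(k)},\quad\cR\big(\tfrac{i\pi}{2}-\theta\big)=K_{out}(k),\quad\cR\big(\tfrac{i\pi}{2}+\theta\big)=K_{in}(k).
\]
\item The reduction formula
\begin{equation}\label{red}
R(k)=\frac{i}{2Zk}\bigg[(q^2-k^2)^2\int_0^\infty\!\!\int_0^\infty dx\,dx'\,e^{-iq(x+x')}G(x,x';1+k^2+i0)\bigg]_{q=k}
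\end{equation}
holds. The bracket is a distribution in $k>0$ which is analytic in $q-k$ near $0$.
\end{enumerate}}

\subsection*{The amputated two point function}

For $\re\kappa<0$ and $s\notin[0,\infty)$ define the analytic function
\[
L(s,\kappa)=\int_0^\infty\!\!\int_0^\infty dx\,dx'\,e^{\kappa(x+x')}G(x,x';s)\ ,\qquad w=\kappa^2\ ,\quad\xi=s+w\ .
\]
For $s=-p^2$ the crossed channel continues it to $\kappa\notin[0,\infty)$. Indeed $L=L_0+L_D$, where
\begin{equation}\label{L0}
L_0=-\frac1\kappa\int\frac{d\sigma(M^2)}{2E_M(E_M-\kappa)}\ ,\qquad L_D=2\int_0^\infty\!\!\int_0^\infty dx\,dy\,e^{\kappa(2x+y)}F(y,x;p)\ ,
\end{equation}
and in $L_D$ both contours can be rotated onto the imaginary axis. The result is bounded by a polynomial in $p$ and in the inverse distance of $\kappa$ from $[0,\infty)$. In terms of $\rho$,
\begin{equation}\label{LD}
L_D=\int dM\,\frac{r(M,\kappa,p)}{M-2\kappa}\ ,\qquad r(M,\lambda,p)=2\int dE'\,\frac{\rho(E',M,p)}{E'-\lambda}\ ,
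\end{equation}
the Cauchy integrals being defined by this rotation.

We amputate both legs, remove the bound state poles, and separate the even and odd parts in $\kappa$:
\begin{equation}\label{Lam}
\Lambda(s,\kappa)=\kappa\,Q\,(1-\xi)^2L(s,\kappa)=\Gamma_0(s,w)+\kappa\,\Gamma_1(s,w)\ ,
\end{equation}
\[
Q=(sw)^{N_0}\,\Pi(s)\prod_j(4w-m_j^2)\ .
\]
The integer $N_0$ is fixed below. Taken together, the two channels give a domain in both variables (Appendix B).

\begin{lemma}\label{tube}
The functions $\Gamma_{0,1}$ are analytic where $\vartheta=\pi-|\arg(-s)|-|\arg(-w)|>0$. They are bounded there by $C(|s|+|s|^{-1}+|w|+|w|^{-1})^N\vartheta^{-N}$.
\end{lemma}

This domain does not contain the mass shell $\xi=1$. To reach it we need the discontinuities, by which we mean the value above a cut minus the value below it.

\medskip\noindent\emph{Open channel.} Let $s>0$ and $w=-q^2<0$, with $\xi\in\cN$. Take the discontinuity of (\ref{open}) for $\kappa=iq$ with $\im q>0$, and then let $q$ become real. The poles at $e_j^2$ are cancelled by $\Pi$. With $\alpha(q)=\langle J(s;-\bar q),J(s;q)\rangle$ the discontinuities of $\Gamma_0$ and $\Gamma_1$ in $s$ are
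\begin{equation}\label{Ao}
A^o_0\,ds=-\pi qQ\,[\alpha(q)-\alpha(-q)]\,d\nu\ ,\qquad A^o_1\,ds=i\pi Q\,[\alpha(q)+\alpha(-q)]\,d\nu\ .
\end{equation}
Both are even in $q$, so we may substitute $q^2=s-\xi$. By Lemma \ref{J}, $A^o_i(s,\xi)$ is a tempered measure on $s\geq1$, analytic in $\xi\in\cN$.

\medskip\noindent\emph{Crossed channel.} Let $s=-p^2<0$ and $\xi\in\cN$. The term $\kappa(1-\xi)^2L_0$ is analytic, and it vanishes at $\xi=1$. The function $(E-\lambda)r(M,\lambda,p)$ is analytic at real $\lambda<E_\mu$. So the only singularities of $\Lambda$ come from the denominator $M-2\kappa$ in (\ref{LD}), and those with $M=m_j$ are cancelled by $Q$. Hence at fixed $s<0$, and for $\xi\in\cN$, $\Gamma_i$ is analytic in $w\notin[1,\infty)$. Its discontinuities in $w$ are
\begin{equation}\label{Ac}
A^c_0=\kappa A_1^c\ ,\qquad A^c_1=i\pi Q\,(1-\xi)^2\,r(2\kappa,\kappa,p)\ ,\qquad\kappa=\sqrt w\ .
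\end{equation}
To continue these in $\xi$, introduce
\[
\cA(M,z,p)=\tfrac12\big[r(M,\tfrac M2+z,p)+r(M,\tfrac M2-z,p)\big]\ ,\qquad\xi_\pm=(\tfrac M2\pm z)^2-p^2\ .
\]
Locality gives the next statement (Appendix B).

\begin{lemma}\label{eow}
Let $M_0\geq2$ and $p_0$ be real, with $|M_0^2/4-p_0^2|\leq1$. Smear $(1-\xi_+)(1-\xi_-)\cA$ in $M$ with a test function $g$ supported in $|M-M_0|<c/M_0$. The result is analytic in the complex polydisc $|z|,|p-p_0|<c/M_0$, and bounded there by $CM_0^N\|g\|_{C^N}$. The constants do not depend on $M_0$ and $p_0$.
\end{lemma}

At $z=0$ and $M=2\kappa$ this is the quantity $(1-\xi)^2r$ in (\ref{Ac}). It is even in $p$, and we substitute $p^2=w-\xi$ by Cauchy's formula in $p^2$. Since $|p_0|\leq M_0$, a radius $c/M_0$ in $p$ covers a fixed radius in $\xi$. A partition of unity in $M$ then shows that $A^c_i(w,\xi)$ is a tempered distribution on $w\geq1$, analytic in $\xi\in\cN$.

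\subsection*{Dispersion relation}

We drop the index $i$. We use the fact that a function analytic in a wedge, and growing at most as a power towards its edge, has a boundary value which does not depend on the direction of approach \cite[Theorem 3.1.15]{Hor}.

Start with $\xi\in I=(-1,-\frac12)$ and $w=\xi-s$. The angle $\vartheta$ of Lemma \ref{tube} is the angle at $s$ of the triangle with vertices $0,\xi,s$, so
\[
\vartheta\geq\sin\vartheta=\frac{|\xi|\,|\im s|}{|s|\,|w|}\ .
\]
Hence $\Gamma(s,\xi-s)$ is analytic off the real $s$ axis and on $\xi<s<0$. It is bounded by $C(1+|s|)^N|\im s|^{-N}$, uniformly in $\xi\in I$.

Near a real point with $s>0>w$, the domain of Lemma \ref{tube} contains all directions with $|\im s|/|s|>|\im w|/|w|$. These include $\im w=0$ and, because $\xi<0$, also $\im w=-\im s$. So the discontinuity at fixed $\xi$ equals the one at fixed $w$, which is $A^o$. This holds after smearing in $\xi$, and then for each $\xi$ by continuity. In the same way the discontinuity for $w>0$ is $A^c$. Any further contribution is supported at $s=0$ or $w=0$ and has bounded order, so it is absent if $N_0$ is large.

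Define, with sufficiently many subtractions,
\[
\Sigma^o(s,\xi)=\frac{s^N}{2\pi i}\int\frac{ds'\,A^o(s',\xi)}{s'^N(s'-s)}\ ,\qquad
\Sigma^c(w,\xi)=\frac{w^N}{2\pi i}\int\frac{dw'\,A^c(w',\xi)}{w'^N(w'-w)}\ .
\]
These are analytic for $\xi\in\cN$ and $s,w\notin[1,\infty)$. For $\xi\in I$ the difference $\Gamma-\Sigma^o-\Sigma^c$ is entire in $s$ and polynomially bounded. Therefore
\begin{equation}\label{disp}
\Gamma(s,w)=\Sigma^o(s,\xi)+\Sigma^c(w,\xi)+\sum_{j=0}^{n}c_j(\xi)s^j\ ,
\end{equation}
with $n$ independent of $\xi$.

It remains to continue the coefficients $c_j$. For fixed $s\in(-\frac12,0)$ the functions $\Gamma$, $\Sigma^o$ and $\Sigma^c$ are analytic in $\xi\in\cN\setminus[\frac12,\infty)$. By interpolation at $n+1$ such values of $s$, so are the $c_j$, and (\ref{disp}) persists for all $s\in(-\frac12,0)$. Now take its discontinuity across real $\xi\in\cN$, as a distribution in $s$ and $\xi$. By (\ref{Ac}) the left hand side gives $A^c(w,\xi)$. The term $\Sigma^c$ gives the same, and $\Sigma^o$ gives nothing. So the $c_j$ have no discontinuity, and are analytic in all of $\cN$.

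The right hand side of (\ref{disp}) is thus analytic for
\[
\xi\in\cN\ ,\qquad s\notin[1,\infty)\ ,\qquad w\notin[1,\infty)\ .
\]
It agrees with the original $\Gamma$ whenever $\xi\in\cN$ is not real and one of $s,w$ is negative. To see this, keep that variable fixed in $(-\frac12,0)$ and continue in $\xi$ from $I$. Then move that variable along the negative axis at fixed $\xi$.

\subsection*{Boundary reduction formula and crossing}

Put $\xi=1$, $s=\cosh^2\theta$ and $\kappa=-i\sinh\theta$. The physical strip is mapped conformally onto the $s$ plane cut along $(-\infty,0]$ and $[1,\infty)$. This is exactly the domain just obtained, and $\re\kappa>0$ in it.

First we show that $\Gamma_0=\kappa\Gamma_1$ on shell. Fix $w$ with $\re w>1$ and small $\im w<0$. For negative $s$ near $1-\re w$ we have $\Gamma_0-\kappa\Gamma_1=\Lambda(s,-\kappa)$. The right hand side is given by the convergent integral for all $s\notin[0,\infty)$, so we can continue this identity to $s=1-w$. There it vanishes, because of the factor $(1-\xi)^2$. The claim follows on an open set, and hence in the whole strip. We define $\cR$ by
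\begin{equation}\label{Rdef}
\Gamma_0=ZwQ\,\cR\ ,\qquad\Gamma_1=Z\kappa Q\,\cR\qquad(\xi=1)\ .
\end{equation}
Since $s$ and $w$ do not vanish in the strip, part 1 of the theorem follows from (\ref{disp}).

\medskip\noindent\emph{The lower edge.} For $\theta>0$ let $\cR_\pm=\cR(\pm\theta)$. These are the values at $s\pm i0$, where $\kappa=\mp ik$. By (\ref{Rdef}) the discontinuities of $\Gamma_0$ and $\Gamma_1$ are
\[
-Zk^2Q\,(\cR_+-\cR_-)\ ,\qquad-iZkQ\,(\cR_++\cR_-)\ .
\]
By (\ref{disp}) they are also given by (\ref{Ao}) at $q=k$. There $\alpha(-k)$ is the scalar product in (\ref{RJ}), and $\alpha(k)$ is its conjugate. This gives
\[
-Zk^2Q\,(R-\bar R)\ ,\qquad-iZkQ\,(R+\bar R)\ .
\]
Hence $\cR_+=R$ and $\cR_-=\bar R$.

Equation (\ref{disp}) also shows that $\Lambda(s+i0,-iq)$ is analytic in $\xi$ near $1$ at fixed $s$. On shell
\begin{equation}\label{shell}
(1-\xi)^2L=\frac{\Gamma_0+\kappa\Gamma_1}{\kappa Q}=2Z\kappa\,\cR\ ,
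\end{equation}
which at $\kappa=-ik$ is (\ref{red}). In contrast to the formula of \cite{BBT}, it needs no reference boundary condition and has no surface term.

\medskip\noindent\emph{The upper edge.} We work near a real point with $p>0$ and $M=2E$, and put $\Delta=2E-M$. Let $r_2$ and $\cA_2$ be the parts of $r$ and $\cA$ built from $\rho_2$. Then
\[
\cA=\frac{\Delta\rho_1}{\Delta^2/4-z^2}+\cA_2\ ,
\]
and $\cA_2$ is analytic in $z$ near $0$. On a small circle $|z|=\mathrm{const}>|\Delta|/2$, Lemma \ref{eow} shows that $\cA$ is analytic in $p$ at fixed $M$. Integrate $z\cA$ and $\cA/z$ around this circle. It follows that $\Delta\rho_1$ and $\cA_2|_{z=0}=r_2(M,M/2,p)$ are both analytic in $p$ at fixed $M$. Since $(M,\Delta)$ are good coordinates, division by $\Delta$ gives
\begin{equation}\label{rho1}
\rho_1=\frac{1}{2\pi i}\Big[\frac{b_+(M)}{\Delta-i0}-\frac{b_-(M)}{\Delta+i0}\Big]+(\text{smooth in $p$ at fixed $M$})
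\end{equation}
for some distributions $b_\pm$. The limits (\ref{Kdef}) therefore exist, and
\[
K_{out/in}=\frac{2E}{Z}\,b_\pm(2E)\ .
\]

Call a distribution in $(\kappa,p)$ \emph{regular} if it is the sum of a term smooth in $p$ at fixed $\kappa$ and a term smooth in $\kappa$ at fixed $p$. A regular distribution has a restriction to $\kappa=E$, obtained by averaging with an approximate delta function of $E-\kappa$. The restriction of $E-\kappa$ times a regular distribution is zero. We compute the restriction of $(E-\kappa)^2L_D(s,\kappa+i0)$ from (\ref{LD}), where
\[
(E-\kappa)L_D=\int dM\,\frac{2\rho_1(M,p)+(E-\kappa)\,r_2(M,\kappa,p)}{M-2\kappa-i0}\ .
\]
The values of $M$ away from $2\kappa$ contribute a term analytic in $\kappa$. So we may insert a cutoff in $M$ and take $b_\pm$ compactly supported. The contribution of $r_2$ is regular, because $r_2(M,\kappa,p)$ differs from $r_2(M,M/2,p)$ by $M-2\kappa$ times a term analytic in $\kappa$. The smooth part of (\ref{rho1}) also gives a regular term. All of these drop out after multiplication by the second factor $E-\kappa$.

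For the singular part of (\ref{rho1}) we use
\[
\frac{2E-2\kappa}{(2E-M\mp i0)(M-2\kappa-i0)}=\frac{1}{2E-M\mp i0}+\frac{1}{M-2\kappa-i0}\ .
\]
After the $M$ integration both terms are regular. At $\kappa=E$ their sum is $2\pi i\delta(2E-M)$ for the upper sign and $0$ for the lower one. So the restriction is $b_+(2E)$. The same computation at $\kappa-i0$ gives $b_-(2E)$.

On the other hand $1-\xi=(E-\kappa)(E+\kappa)$, and $L_0$ does not contribute on shell. By (\ref{disp}) and (\ref{shell}) the same restrictions are therefore $Z\cR/2E$, evaluated at $\kappa\pm i0$. The points $i\pi/2\mp\theta$, approached from inside the strip, correspond to $\kappa=\cosh\theta\pm i0$. This gives $\cR(i\pi/2\mp\theta)=K_{out/in}$ and completes the proof of the theorem.

\medskip
In terms of physical amplitudes, (\ref{disp}) for $\Gamma_1$ reads
\[
\kappa Q\,\cR=P(s)-\frac{s^N}{\pi}\int_1^\infty ds'\,\frac{k'Q\,\re R}{s'^N(s'-s)}+\frac{w^N}{2\pi i}\int_1^\infty dw'\,\frac{\sqrt{w'}\,Q\,(K_{out}-K_{in})}{w'^N(w'-w)}\ .
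\]
Here $w=1-s$, $P$ is a polynomial, and the integrands are evaluated on shell at the primed variables. The second integral is a distributional one, and for large $N_0$ there are no end point terms.

\subsection*{Conclusion}

Under assumptions (A)--(C), the ground state reflection factor of the lightest particle and the pair amplitudes of the boundary state are boundary values of one function, meromorphic in the physical strip. In particular $R$ on any interval determines $K_{in}$ and $K_{out}$. The only possible poles are at $\theta=iu$ with $\cos u=e_j$ or $2\sin u=m_j$, and they are simple unless the two kinds coincide. There are no further Coleman-Thun poles or anomalous cuts, however weakly the boundary states are bound. This agrees with the reflection factor of the first sine-Gordon breather quoted in \cite{BPT}, where the pole independent of the boundary parameter inside the strip is due to the exchange of the second breather.

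We have not verified (A)--(C) in a rigorously constructed interacting model. We have also not treated heavier particles or excited boundary states, for which Coleman-Thun singularities are known to occur. The cross-unitarity equation $K(\theta)=S(2\theta)K(-\theta)$ of \cite{GZ} follows from the theorem wherever the bulk scattering is elastic, provided that the relation between \emph{in} and \emph{out} states may be paired with $|B\rangle$. This is an additional continuity assumption on $|B\rangle$.

\subsection*{Appendix A}

\emph{Proof of Lemma \ref{decay}.} The distance of $s=1+k^2$ from $[1,\infty)$ is at least $(\im k)^2$. By (\ref{G0}) and (\ref{open}), $\Pi D$ is analytic for $\im k>0$ and bounded by $C\langle k\rangle^N(1+(\im k)^{-2})$, uniformly in $x,x'$. Fix $x,y\geq0$ and put
\[
f(k)=e^{-iky}\,\Pi(s)D(x+y,x;s)\ ,\qquad\epsilon=\frac1{1+y}\ .
\]
For $\im k\leq\epsilon$ the exponential is at most $e$ in modulus. For $\im k\geq\epsilon$, $f$ is of exponential type. It is polynomially bounded on the line $\im k=\epsilon$ and, by (\ref{Fb}), on the imaginary axis. The Phragm\'en-Lindel\"of theorem in the two quadrants shows that it is polynomially bounded in the half plane. The same theorem in the half plane then bounds it by its values on the line. Hence
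\[
|f(k)|\leq C(1+y)^2\langle k\rangle^N\big(1+(\im k)^{-2}\big)\ ,\qquad\im k>0\ .
\]
On $\im\theta=\pi/2$ we have $k=iE$, and (\ref{Fb}) gives $|f|\leq C(1+x+y+|k|)^Ne^{-x}$. Apply the three lines theorem to $f/(k+i)^N$ between $\im\theta=\beta/2$ and $\im\theta=\pi/2$. On the lower line $\im k\geq\sin(\beta/2)$. At $\im\theta=\beta$ the upper line has weight at least $\beta/\pi$, which proves the lemma.

\medskip\noindent\emph{Proof of Lemma \ref{J}.} We let $k=\pm\sqrt{s-1}$ take both signs, and use the norm
\[
\|\Psi\|_*^2=\sum_\pm\int d\nu\,\Pi(s)\,\|\Psi(k)\|^2\ .
\]
Note that $\Pi\geq c$ for $s\geq1$. If $A(k)$ is entire and decreases rapidly in $|\im k|\leq\frac12$, then (\ref{open}) and the residue theorem give
\begin{equation}\label{cont}
\sum_\pm\int d\nu\,\Pi\,A(k)\,\langle v(s;x),v(s;x')\rangle=\frac{1}{\pi i}\int_{\im k=1/2}\!\!dk\,k\,[A(k)+A(-k)]\,\Pi\,G(x,x';s)\ .
\end{equation}
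The levels $e_j$ drop out, since their contribution to the integrand is entire and odd.

Write $q=k+\ell$, so that $1-\xi=\ell(\ell+2k)$. The real points with $\xi\in[-1,1]$ are represented by the set
\[
\mathcal S=\{(k,\ell):\ k\ell\geq0,\ \ell(\ell+2k)\leq2\}\ ,
\]
on which $|\ell|\leq C/\langle k\rangle$. Fix $(k_0,\ell_0)\in\mathcal S$. There is a $c_1>0$, independent of this point, such that
\begin{equation}\label{box}
|k-k_0|\leq c_1\ ,\quad|\ell-\ell_0|\leq c_1/\langle k_0\rangle\quad\Longrightarrow\quad\ell(\ell+2k)>1-\mu^2
\end{equation}
for real $k,\ell$. Put $\eta=\varepsilon/\langle k_0\rangle$, with $\varepsilon\leq c_1$ to be chosen, and $\ell_1=\ell_0+i\eta$. We estimate the Taylor coefficients
\[
J_n(k)=\frac{\eta^n}{n!}\,\partial_q^nJ(s;k+\ell_1)=\int_0^\infty dx\,e^{ikx}\varphi_n(x,k)\,v(s;x)\ ,
\]
\[
\varphi_n=-(\partial_x^2+2ik\partial_x)\frac{(i\eta x)^ne^{i\ell_1x}}{n!}\ .
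\]
For $n=0,1$ a polynomial bound follows directly from (B). For $n\geq2$ consider
\[
I_n=\big\|e^{-n(k-k_0)^2/2}J_n\big\|_*^2\ .
\]
This is the $x,x'$ integral of (\ref{cont}) with
\[
A(k)=e^{-n(k-k_0)^2}\,e^{ik(x'-x)}\,\overline{\varphi_n(x,\bar k)}\,\varphi_n(x',k)\ .
\]
We split it according to $G=G_0+D$.

The contribution of $G_0$ follows from its spectral representation. There are no surface terms for $n\geq2$, and we get
\[
\sum_\pm\int d\sigma(M^2)\int\frac{dq}{2\pi}\,\Pi(s)\,e^{-n(k-k_0)^2}\,\frac{(M^2-1)^2\,\eta^{2n}}{(\eta^2+(\ell-\ell_0)^2)^{n+1}}\ ,
\]
where $s=M^2+q^2=1+k^2$ and $\ell=q-k$. The one particle term vanishes. For the others $\ell(\ell+2k)=1-M^2\leq1-\mu^2$. By (\ref{box}), either $|k-k_0|>c_1$ or $|\ell-\ell_0|>\eta$. In the first case we gain a factor $e^{-(n-1)c_1^2}$, and in the second a factor $2^{-n}$. What remains is at most $\eta^{-2}e^{-(k-k_0)^2}$ times a polynomial in $|k|$, and $|q|\leq|k|$. So this contribution is at most $C\eta^{-2}\langle k_0\rangle^Ne^{-cn}$.

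For the contribution of $D$ we use the right hand side of (\ref{cont}) and Lemma \ref{decay}. The factor $e^{-|x-x'|\im k}$ of the lemma compensates $e^{\pm ik(x'-x)}$. On the contour $\beta/\pi\geq b\equiv c/\langle k\rangle$, and $e^{-b\min(x,x')}\leq e^{-bx}+e^{-bx'}$. With $g_j=(\eta x)^je^{-\eta x}/j!$ we have
\[
|\varphi_n|\leq C\langle k\rangle\sum_{j=n-2}^ng_j\ ,\qquad
\int_0^\infty dx\,(1+x)^Ng_j\,e^{-bx}\leq C\,\frac{(1+j)^N}{\eta^{N+1}}\Big(1+\frac b\eta\Big)^{-j}\ .
\]
The Gaussian in $A(\pm k)$ has modulus $e^{n/4}e^{-n(\re k\mp k_0)^2}$. Where $|\re k\mp k_0|\geq1$, it supplies a factor $e^{-(n-1)}$. Elsewhere $b/\eta\geq c/\varepsilon$. We now fix $\varepsilon$ so small that $b/\eta\geq2$ there, and the $x$ or $x'$ integral supplies a factor $Ce^{-n}$. This contribution is therefore at most $Cn^N\langle k_0\rangle^Ne^{-3n/4}$.

Altogether $I_n\leq C\langle k_0\rangle^Ne^{-4\gamma n}$, with $\gamma>0$ independent of $(k_0,\ell_0)$. On the window $(k-k_0)^2\leq\gamma$ the Gaussian weight in $I_n$ is at least $e^{-\gamma n}$. So the integral of $\sum_ne^{2\gamma n}\|J_n(k)\|^2$ over the window is at most $C\langle k_0\rangle^N$. For almost every $k$ in the window the Taylor series then converges in $|\ell-\ell_1|\leq\eta e^{\gamma/2}$, with a square integrable bound. This disc contains the disc
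\[
|\ell-\ell_0|\leq\frac{\varepsilon(e^{\gamma/2}-1)}{\langle k_0\rangle}\ .
\]

Cover $\mathcal S$ by such windows and discs of half the size. A bounded number per unit interval of $k$ suffices. The continuations agree on overlaps, since overlapping discs centred on the real axis also meet in the upper half plane. We obtain analyticity within a distance $c/\langle k\rangle$ of all real $q$ with $s-q^2\in[-1,1]$. This region contains $\{q:s-q^2\in\cN\}$ for a sufficiently thin $\cN$ independent of $s$. Summing the bounds over the cover with a weight $s^{-N}$ completes the proof.

\subsection*{Appendix B}

\emph{Proof of Lemma \ref{tube}.} This is the flat tube theorem of Malgrange and Zerner \cite{Ep}. We include the argument because we need the bound. Put $s=-e^{2\zeta_1}$, $\kappa=-e^{\zeta_2}$ and
\[
f(\zeta)=\frac{L(s,\kappa)}{[\cosh(\zeta_1/4)\cosh(\zeta_2/4)]^{n}}\ .
\]
By (\ref{open}), $f$ is analytic over the square $|\im\zeta_1|,|\im\zeta_2|<\pi/2$. By (\ref{L0}), it is analytic in $\zeta_2$ over the segment $\im\zeta_1=0$, $|\im\zeta_2|<\pi$. For large $n$ it decreases exponentially in $\re\zeta$ on both sets. It grows at most as an inverse power of the distance from the sides of the square or the ends of the segment.

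In the Fourier transform $\hat f(\lambda)$, shift the contours to a distance of order $1/(1+|\lambda|)$ from one of the points $(\pm\pi/2,\pm\pi/2)$ or $(0,\pm\pi)$. This gives
\[
|\hat f(\lambda)|\leq C(1+|\lambda|)^Ne^{-h(\lambda)}\ ,
\]
where $h$ is the support function of the hexagon with these six vertices. The inverse transform therefore continues $f$ to
\[
|\im\zeta_1|<\pi/2\ ,\qquad|\im\zeta_1|+|\im\zeta_2|<\pi\ ,
\]
with a bound by an inverse power of the distance from the sides. Now $\im\zeta_1=\frac12\arg(-s)$, and the two square roots of $w$ have $\im\zeta_2=\frac12\arg(-w)\pm\frac\pi2$. For $\vartheta>0$ both points lie in the hexagon, at a distance at least $c\vartheta$ from its sides. Taking the even and odd parts of $\Lambda$ proves the lemma.

\medskip\noindent\emph{Proof of Lemma \ref{eow}.} By (\ref{rho}),
\[
W\big(T+\tfrac u2,T-\tfrac u2;p\big)=\int dE'dM\,e^{-iMT}e^{-i(E'-M/2)u}\rho(E',M,p)\ .
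\]
For $\im z>0$ it follows that
\[
\int dM\,e^{-iMT}\cA(M,z,p)=i\int_0^\infty du\,e^{izu}\Big[W\big(T+\tfrac u2,T-\tfrac u2;p\big)-W\big(T-\tfrac u2,T+\tfrac u2;p\big)\Big]\ .
\]
By locality this is the Laplace transform of a tempered distribution supported in $|\tau|\leq u$. So $\cA$, as a tempered distribution in $M$, is analytic in the tube $\im z>2|\im p|$. It is bounded there by a polynomial in $|z|$, $|p|$ and $1/\im z$ \cite{SW}. Since $\cA$ is even in $z$, the same holds in the opposite tube.

The difference of the two boundary values is
\[
2\pi i\big[\rho(\tfrac M2+z,M,p)-\rho(\tfrac M2-z,M,p)\big]\ .
\]
After multiplication by $(1-\xi_+)(1-\xi_-)$ it vanishes wherever $\xi_\pm<\mu^2$. These inequalities hold in the real box $|M-M_0|,|z|,|p-p_0|<c/M_0$.

Smear in $M$ and rescale $z$ and $p-p_0$ by $M_0$. The box and the wedges are then independent of $M_0$ and $p_0$, and the bound changes only by a power of $M_0$. The edge of the wedge theorem \cite[Theorem 2-16]{SW} gives a common analytic continuation to a polydisc which depends only on the box and the wedges. The pairs of functions with a given power growth at the edge and with equal boundary values form a Banach space. By the closed graph theorem the continuation is a bounded map from this space to the bounded analytic functions on a smaller polydisc. Undoing the rescaling gives the lemma.

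\end{document}
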